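\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{A selection rule for the form factors of the reduced BCS model: application to dynamical correlation functions of metallic nanograins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic Bethe ansatz gives the pseudo-spin form factors of the reduced BCS model as determinants, but a dynamical correlation function is a sum over exponentially many of them. We prove an approximate selection rule which identifies the terms that matter. It holds for every eigenstate, every coupling and every operator acting on a fixed number of levels, including single electron operators. For $L$ equally spaced levels, an explicit set of $\exp(C\varepsilon^{-1}\ln^5L)$ intermediate states gives the correlation function to accuracy $\varepsilon$ at all times. The same holds whenever the ratio of bandwidth to smallest spacing is polynomial in $L$, and we show that some restriction on this ratio is necessary. The proof rests on an exact formula which identifies the pseudo-spin two-point function of an eigenstate with a weighted Bergman kernel.
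\end{abstract}

\tableofcontents

\section{Introduction}

The exact solution of a many-body system usually proceeds in three stages. One finds the eigenstates, then the matrix elements between them, called form factors, and finally one sums over intermediate states to obtain correlation functions. The first two stages are algebraic. The third is of a different nature, since the number of terms grows exponentially with the size of the system.

The reduced BCS model illustrates this well. It describes pairing in metallic grains too small for mean-field theory \cite{vdr}. It was solved by Richardson \cite{rich}, and its conserved operators were found in \cite{skl,crs}. Using the Slavnov formula \cite{slav}, Links, Zhou, McKenzie and Gould \cite{lzmg} expressed its pseudo-spin form factors as determinants, to be assembled into correlation functions through completeness relations. They treated three models of Bose--Einstein condensates in the same way. In those models the number of intermediate states is linear in the particle number. For $M$ Cooper pairs in $L$ levels it is $\binom LM$.

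Static correlation functions can be reduced to short sums of determinants \cite{fcc08}. There are now also determinant formulae in the eigenvalues of the conserved operators \cite{fs12}, and exact matrix elements of single fermion operators \cite{jkkl}. For dynamical correlation functions the long sum remains. The work closest to ours is that of Faribault, Calabrese and Caux \cite{fcc10}. They derived selection rules at zero and infinite coupling. In between they found numerically that, for the ground state, states with one displaced pair exhaust more than 99\% of the sum rules. In related problems the sum is sampled by Monte Carlo methods \cite{fs13,se}. We know of no earlier proof that, for all eigenstates and couplings, a subexponential set of terms suffices.

Our aim is to give such a proof, with a set of terms that can be listed before any Bethe ansatz equation is solved. We attach to each eigenstate a system of curves in the upper half plane, and show that an operator acting on a few levels rearranges only a few nested families of them.

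Several ingredients have a history. The curves are an analogue of the nets of real rational functions introduced by Eremenko and Gabrielov \cite{eg}. The Liouville field which defines them is familiar from the analytic Langlands correspondence \cite{tesch,efk}. Our formula for the two-point function is in the spirit of the relation between accessory parameters and the Weil--Petersson metric found by Zograf and Takhtajan \cite{zt}. The bracket matching that we use underlies the known rules for counting the roots which stay finite at infinite coupling \cite{rsd,fcc10}, and the crystal structure on Bethe vectors \cite{hkrw}. Apart from classical analysis, the proof uses only the integrability of the model and the completeness theorem of \cite{mtv}, which is stated below.

The paper is arranged as follows. Section 2 describes the model and states the result. Section 3 constructs the curves, and section 4 gives the exact two-point function. The selection rule is proved in section 5 and applied to correlation functions in section 6. Section 7 contains concluding remarks.

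\section{The reduced BCS model}

\subsection{Hamiltonian and conserved operators}

We take $L\ge2$ doubly degenerate levels $\e_1<\dots<\e_L$ and
\begin{equation}
H=\sum_{j=1}^L\e_jn_j-g\sum_{j,l=1}^Lc^\dagger_{l+}c^\dagger_{l-}c_{j-}c_{j+},\qquad g=1/\alpha>0,
\end{equation}
acting on the whole Fock space. The repulsive case follows by reversing the signs of $H$ and of all $\e_j$. The pseudo-spins
$$S_j^-=c_{j-}c_{j+},\qquad S_j^+=(S_j^-)^\dagger,\qquad S_j^z=\tfrac12(n_j-1)$$
vanish on a singly occupied, or \emph{blocked}, level and have spin $1/2$ otherwise. Put
\begin{equation}
\vec S(u)=-\alpha\vec e_z+\sum_j\frac{\vec S_j}{u-\e_j},\qquad
\hat t(u)=\vec S(u)^2=\alpha^2+\sum_j\left(\frac{\tau_j}{u-\e_j}+\frac{\vec S_j^{\,2}}{(u-\e_j)^2}\right),
\end{equation}
where
\begin{equation}
\tau_j=-2\alpha S_j^z+\sum_{l\ne j}\frac{2\vec S_j\cdot\vec S_l}{\e_j-\e_l}.\label{tau}
\end{equation}
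The $\tau_j$ are hermitian and commute, and $H$ is a polynomial in the $\tau_j$ and the $\vec S_j^{\,2}$ \cite{lzmg}.

\subsection{Exact solution and labelling of the eigenstates}

Fix the blocked levels and the spins of their electrons. Let $P(u)=\prod(u-\e_j)$, the product being over the unblocked levels. We use the following case of the results of Mukhin, Tarasov and Varchenko \cite{mtv}.

\emph{In this sector the joint spectrum of the $\tau_j$ is simple. If $t(u)$ is the eigenvalue of $\hat t(u)$ on an eigenstate with $M$ pairs, then $\psi''=t\psi$ has solutions
\begin{equation}
\psi_\pm(u)=e^{\pm\alpha u}Q_\pm(u)/\sqrt{P(u)},\label{psi}
\end{equation}
where $Q_-$ and $Q_+$ are monic polynomials of degrees $M$ and $\deg P-M$.}

The zeros of $Q_-$ are the roots of the Bethe ansatz equations. By simplicity of the spectrum, $t$ depends analytically on $g$ and the $\e_j$. The $Q_\pm$ are the unique monic solutions of real linear equations, so they are real and depend analytically on the same parameters.

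As $g\to0$ each eigenstate tends to a configuration of occupation numbers, which we use as its label for all $g$. The normalised eigenstates $|w\rangle$ are thus indexed by words $w$ of length $L$ in the letters $\circ$ (empty), $\bullet$ (doubly occupied) and $\pm$ (blocked).

\subsection{Statement of the selection rule}

Read $\circ$ as an opening bracket and $\bullet$ as a closing bracket, ignoring blocked levels. We call two positions $i<j$ which carry matching brackets a \emph{bond} of $w$. The brackets left unmatched form a word $\bullet\cdots\bullet\circ\cdots\circ$.

Given two words $w$ and $w'$, a bond of one of them is \emph{broken} if it is not a bond of the other. A broken bond is \emph{innermost} if it encloses no other broken bond of the same word. Let $\kappa(w,w')$ be the total number of innermost broken bonds of the two words.

For example, the Fermi sea $w=\bullet\cdots\bullet\circ\cdots\circ$ has no bonds. Then $\kappa(w,w')$ counts the occurrences of $\circ\,\bullet$ in $w'$, and a state with one displaced pair has $\kappa\le2$.

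Let $D=\e_L-\e_1$, let $d$ be the smallest level spacing, and set
$$\Lambda=\ln(2+D/d).$$
We always have $\Lambda\ge\ln(L+1)$, with equality for equally spaced levels.

\medskip\noindent
\textbf{Selection rule.} \emph{Let $X$ be a polynomial in the fermion operators of a set $A$ of $k\ge1$ levels, with $\|X\|\le1$. Then for every $g>0$ and every word $w$,
\begin{equation}
\sum_{w'}\kappa(w,w')\,|\langle w'|X|w\rangle|^2\le C_k\Lambda^4,\label{main}
\end{equation}
where $C_k$ depends only on $k$. For each integer $K\ge1$, the terms with $\kappa(w,w')\le K$ come from an explicit set of at most $(L+1)^{3K+4k+2}$ words, independent of $g$ and of the $\e_j$.}
\medskip

Since $X$ does not change the blocked letters outside $A$, we consider only words $w'$ with the same such letters as $w$. By a shift and a rescaling of energies we take $\e_1=0$ and $d=1$. The symbols $C$ and $c$ denote positive constants which depend at most on $k$ and may change from line to line.

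\section{Nodal lines of the eigenstates}

We write $u=x+iy$ and $\partial=\partial/\partial u$. The upper half plane is $\HH$, with hyperbolic metric $|du|/y$, and $B(u,r)$ is a Euclidean disc. Integrals with no indicated measure are taken with respect to area, over $\HH$ unless stated otherwise.

\subsection{The Liouville field of an eigenstate}

Fix $w$. The Wronskian of the solutions (\ref{psi}) is constant, so
\begin{equation}
Q_+'Q_--Q_+Q_-'+2\alpha Q_+Q_-=2\alpha P.\label{wr}
\end{equation}
Hence $f=\psi_+/\psi_-$ has derivative $2\alpha e^{2\alpha u}P/Q_-^2$. Define the real function
\begin{equation}
G=\frac{\im f}{|f'|}=\frac{\im(\psi_+\overline{\psi_-})}{2\alpha}=\frac{yN}{|P|},\qquad
N=\frac{\im(e^{2i\alpha y}Q_+\overline{Q_-})}{2\alpha y}.\label{G}
\end{equation}
The second expression for $G$, with the value $2\alpha$ of the Wronskian, gives
\begin{equation}
\partial^2G=tG,\qquad|\nabla G|^2-G\Delta G=1.\label{liou}
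\end{equation}

The function $N$ is smooth in the plane and even in $y$. By (\ref{wr}) it equals $P$ on the real axis. Together with (\ref{liou}) this shows that $\nabla N\ne0$ wherever $N=0$. The nodal set therefore consists of disjoint smooth curves, which meet the real axis exactly at the unblocked levels.

Call the components of $\{G\ne0\}$ in $\HH$ \emph{faces}. The critical points of $f$ are real, so its critical values are real or infinite. Since $\ln f=2\alpha u+n\ln u+o(1)$ at infinity for some integer $n$, its only asymptotic values are $0$ and $\infty$. Thus $f$ is a covering over each open half plane, and it maps each face conformally onto a half plane.

It follows that $2|G(u)|$ is the conformal radius of the face at $u$. The Schwarz--Pick lemma and Bieberbach's inequality $|a_2|\le2$ \cite{duren} then give, respectively,
\begin{equation}
|G|\le y,\qquad|\nabla G|\le2.\label{koebe}
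\end{equation}

For higher derivatives crude bounds suffice. Put $T=T(y)=(L+\alpha y)^2$. From $\|S^a(u)\|\le\alpha+L/2y$ we have $|t|\le3T/y^2$. Now $\partial^2G=tG$ and $\partial\Delta G=4t\db G$. Moreover the mean of $\Delta G$ over $B(u,y/2)$ is $O(1/y)$, by (\ref{koebe}) and the divergence theorem. Therefore
\begin{equation}
y|\nabla^2G|+y^2|\nabla\Delta G|\le CT.\label{higher}
\end{equation}

\subsection{The height function of an arc}

Faces are simply connected, so no nodal line closes up inside $\HH$. A bounded nodal line in $\HH$ therefore joins two levels $\e_i<\e_j$. We call it an \emph{arc}, with \emph{base} $[\e_i,\e_j]$.

Fix an arc $\gamma$. For an arc $\beta$ equal to $\gamma$ or inside it, let $F_\beta$ be the face immediately inside $\beta$. Let $n_\beta$ be the depth of $\beta$, so that $n_\gamma=0$ and the depth increases by one at each nesting. Define $h_\gamma=0$ outside $\gamma$, and on $F_\beta$ put
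$$h_\gamma=n_\beta+\text{(harmonic measure of }\partial F_\beta\setminus\beta\text{ in }F_\beta).$$
This extends continuously to $\HH$, and $0\le h_\gamma\le L$.

The function $h_\gamma$ is subharmonic. This is clear on the faces and on $\gamma$. Let $\beta'$ be an inner arc on the boundary of $F_\beta$. Since $F_\beta$ is a Jordan domain, $f(\beta)$ and $f(\beta')$ are disjoint intervals of $\mathbb R\cup\{\infty\}$. Use $f$ as a co-ordinate near a point of $\beta'$ with image $z$, composing with a real M\"obius map if $z=\infty$. As we cross $\beta'$ inwards, the normal derivative of $h_\gamma$ changes
$$\text{from}\quad\frac1\pi\int_{f(\beta)}\frac{ds}{(z-s)^2}\quad\text{to}\quad\frac1\pi\int_{\mathbb R\setminus f(\beta')}\frac{ds}{(z-s)^2}.$$
It increases, which proves the claim.

Next, every point of $\gamma$ lies within hyperbolic distance $1$ of a point where $h_\gamma=1/2$. Indeed, $f$ maps the union of $\gamma$ and its two adjacent faces onto the sphere slit along the complement of $f(\gamma)$ in $\mathbb R\cup\{\infty\}$. A M\"obius map and a logarithm turn this into the strip $|\im\zeta|<\pi$, with $\gamma$ the real line and $h_\gamma=\im\zeta/\pi$ on the upper half. In the strip the hyperbolic distance from a real $\zeta$ to $\zeta+i\pi/2$ is $\ln(1+\sqrt2)<1$. The map back to $\HH$ does not increase it.

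We draw two consequences. The first locates the arcs. The maximum principle gives $h_\gamma\le L\omega$, where
$$\omega(u)=\frac1\pi\int_{\e_i}^{\e_j}\frac{y\,ds}{|u-s|^2}.$$
By Harnack's inequality, $\omega(u)\ge c/L$ for every $u$ within hyperbolic distance $9$ of $\gamma$. For such $u$ it follows, with an absolute constant $C_0$, that
\begin{equation}
|u|\le C_0LD,\qquad|u-\e_m|\ge\frac1{C_0L}\quad\text{for every level $\e_m$ outside the base.}\label{loc}
\end{equation}

The second consequence is the following:
\begin{equation}
\begin{gathered}\text{\emph{at most $C\ln L$ arcs with disjoint bases}}\\ \text{\emph{meet a hyperbolic disc of radius $11$.}}\end{gathered}\label{crowd}
\end{equation}
We use an argument of Domar \cite{domar}. Move the centre of the disc to $i$ by an affine map, and let $U$ be the concentric disc of radius $13$. Suppose there are $n$ such arcs. Their interiors are disjoint, so one of the height functions, $h$, is positive on an area at most $C/n$ of $U$. Let $a_p$ be the area of $\{2^{p-2}<h\le2^p\}\cap U$. Then $\sum_pa_p\le C/n$.

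Start from a point $u_0$ within distance $12$ of $i$ where $h=1/2$. If $h(u_p)\ge2^{p-1}$, any disc in $U$ centred at $u_p$, with area greater than $4a_p$, contains a point $u_{p+1}$ where $h>2^p$. Otherwise the mean of $h$ on the disc would be less than $2^{p-1}$. Since $h\le L$, this sequence must be stopped by the boundary of $U$ at some $p\le1+\log_2L$. Hence
$$c\le\sum_{0\le p\le1+\log_2L}\sqrt{a_p}\le C\sqrt{(\ln L)/n},$$
which is (\ref{crowd}).

\subsection{Arcs and bonds}

We now show that
\begin{equation}
\text{\emph{an arc joins $\e_i$ to $\e_j$ if and only if $(i,j)$ is a bond of $w$.}}\label{bonds}
\end{equation}

The connections do not depend on $g$. Indeed, $N$ varies smoothly, has zero as a regular value, and has fixed real zeros. An arc therefore persists, with the same ends, under a small change of $g$. An unbounded nodal line from $\e_i$ still leaves the disc $|u|\le C_0LD$ after a small change, so by (\ref{loc}) it remains unbounded. Each alternative is open in $g$, and it suffices to take $g$ small.

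At $g=0$ equation (\ref{wr}), divided by $2\alpha$, reads $Q_+Q_-=P$. The implicit function theorem gives the usual weak coupling solution. The zeros of $Q_-$ are real and lie at $\e_j-g/2+O(g^2)$ for $w_j=\bullet$. Those of $Q_+$ are real and lie at $\e_j+g/2+O(g^2)$ for $w_j=\circ$.

Thus $\vartheta=\arg f$ is harmonic in $\HH$, is constant on nodal lines, and tends to infinity with $y$. Along the real axis it falls by $\pi$ just after each $\circ$ and rises by $\pi$ just before each $\bullet$. On the vertical lines $x=\e_j\pm\frac12$ it is strictly increasing, because there $\partial_y\vartheta=\re f'/f\ge2\alpha-CL$.

Let $(i,j)$ be a bond. Then $\vartheta$ takes the value $\vartheta(\e_i)$ at $\e_i-\frac12$, $\e_j$ and $\e_j+\frac12$, and smaller values at the unblocked levels between $\e_i$ and $\e_j$. The nodal line from $\e_i$ is trapped between two vertical lines and has bounded height. It must end at $\e_j$.

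If $i<j$ are unmatched and $\vartheta(\e_i)=\vartheta(\e_j)$, then $w_i=\bullet$ and $w_j=\circ$. The nodal line from $\e_i$ cannot cross $x=\e_i+\frac12$, so it does not reach $\e_j$. This proves (\ref{bonds}).

\section{Exact calculation of the two-point function}

\subsection{A weighted Bergman kernel}

Let $\mathcal R$ be the space of rational functions which are $O(u^{-2})$ at infinity, and whose only singularities for $y\ge0$ are simple poles at the levels. The norm
$$\|\phi\|^2=\int|\phi|^2G^2$$
is finite on $\mathcal R$, since $|G|\le y$ and, by (\ref{G}), $G$ is bounded.

We first bound point evaluations. By (\ref{higher}) we can take $\delta=cy/T$ so that $\delta|\nabla^2G|\le1/100$ on $B(u,\delta)$. We claim that the mean of $\ln|G|$ on this disc is at least $\ln\delta-C$. This is obvious if $|G|\ge\delta$ throughout. Otherwise (\ref{liou}) gives a point with $|\nabla G|^2\ge0.98$, so a fixed directional derivative of $G$ exceeds $1/2$ on the whole disc. On each chord in that direction, with length parameter $s$, we then have $|G|\ge|s-s_0|/2$ for some $s_0$. The claim follows by integration.

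Subharmonicity of $\ln|\phi|$ and Jensen's inequality now give
\begin{equation}
|\phi(u)|^2\le C\delta^{-4}\|\phi\|^2\le CT^4y^{-4}\|\phi\|^2.\label{point}
\end{equation}
The completion of $\mathcal R$ is therefore a Hilbert space of holomorphic functions on $\HH$. Let $\KK(u,v)$ be its reproducing kernel.

On average the kernel is much smaller than (\ref{point}) suggests. Let $B=B(u_0,y_0/8)$, where $y_0=\im u_0$. Split the space into the functions vanishing to order $n$ at $u_0$ and their orthogonal complement. The complement has dimension at most $n$, so it contributes at most $n$ to $\int_B\KK(u,u)G^2$. By (\ref{point}) and the Schwarz lemma on $B(u_0,y_0/2)$, the first subspace contributes at most $C16^{-n}T(y_0)^4$. Taking $n=\lceil\log_2T(y_0)\rceil$ gives
\begin{equation}
\int_B\KK(u,u)G^2\le C\ln T(y_0).\label{trace}
\end{equation}

\subsection{Identification with the two-point function}

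Fix $v\in\HH$ and set $\xi(z)=1/(z-\bar v)$. Let a dot denote the derivative $\sum_j\xi(\e_j)\partial/\partial\e_j$, and put
$$\DD G=\dot G+\xi(u)\partial G+\xi(\bar u)\db G.$$
Differentiating $\partial^2G=tG$ gives
$$(\partial^2-t)\left(\DD G-\tfrac12\xi'(u)G\right)=qG,\qquad q=\dot t+\xi t'+2\xi't-\tfrac12\xi'''.$$

We evaluate $q$ by the Hellmann--Feynman theorem, which gives $\dot t=2\langle w|\vec S(u)\cdot\dot{\vec S}(u)|w\rangle$. No ordering problem arises, as $[S^a(u),S^a(z)]=0$ for each component $a$. Partial fractions give
$$\dot{\vec S}(u)+\xi(u)\vec S'(u)=\sum_j\frac{\xi(\e_j)-\xi(u)}{(u-\e_j)^2}\vec S_j=\frac{\vec S(u)-\vec S(\bar v)}{(u-\bar v)^2}.$$
The term containing $\vec S(u)^2$ cancels against $2\xi't$, leaving
\begin{equation}
q(u)=\frac3{(u-\bar v)^4}-\frac{2\langle w|\vec S(u)\cdot\vec S(\bar v)|w\rangle}{(u-\bar v)^2}.\label{q}
\end{equation}
In particular $q\in\mathcal R$.

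Now let $\Gamma=\DD G-\frac12\xi'(u)G$ and $W=G\partial\Gamma-\Gamma\partial G$. Away from $v$ we have $\partial W=qG^2$. By (\ref{liou}) the singular part of $W$ at $v$ is
$$\xi(\bar u)\,(G\partial\db G-\partial G\,\db G)=-\frac1{4(\bar u-\bar v)}.$$
Hence for $\phi\in\mathcal R$, as distributions on $\HH$,
\begin{equation}
\partial(W\bar\phi)=qG^2\bar\phi-\tfrac\pi4\,\overline{\phi(v)}\,\delta_v.\label{dist}
\end{equation}

The integral of the left side vanishes, as we check on each part of the boundary.

On the real axis $G=\Gamma=0$, so $W=0$. At infinity $W$ is bounded, by (\ref{G}), while $\phi=O(u^{-2})$.

Near an unblocked level, $G$ is $y/|u-\e_j|$ times a smooth function of $x,y,\e_1,\dots,\e_L$ which vanishes at $u=\e_j$. The derivation $\DD$ sends each of $u-\e_j$, $\bar u-\e_j$ and $u-\bar u$ to a smooth multiple of itself, so $\Gamma$ has the same form. Near a blocked level, $G$ and $\Gamma$ are smooth multiples of $y$. In both cases $W=O(|u-\e_j|)$, so small semicircles contribute nothing in the limit.

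Integrating (\ref{dist}) therefore shows that $q=\frac\pi4\KK(\cdot,v)$. With (\ref{q}) we arrive at the exact formula
\begin{equation}
\langle w|\vec S(u)\cdot\vec S(\bar v)|w\rangle=\frac3{2(u-\bar v)^2}-\frac\pi8(u-\bar v)^2\,\KK(u,v).\label{berg}
\end{equation}
For $v=u$ it reads
\begin{equation}
\sum_a\big\|S^a(u)|w\rangle\big\|^2+\frac3{8y^2}=\frac\pi2\,y^2\KK(u,u).\label{diag}
\end{equation}

As a check, suppose all levels are blocked. Then $G=\sin(2\alpha y)/2\alpha$, and a Fourier transform gives
$$\KK(u,u)=\frac2\pi\int_0^\infty(p^3+4\alpha^2p)e^{-2py}\,dp=\frac2\pi\left(\frac3{8y^4}+\frac{\alpha^2}{y^2}\right),$$
in agreement with (\ref{diag}).

\section{Proof of the selection rule}

\subsection{Very weak coupling}

Suppose first that $\alpha\ge3L$. By (\ref{tau}), $\|\tau_j+2\alpha S_j^z\|\le\alpha/2$. By continuity in $g$, the eigenvalue of $\tau_j$ is within $\alpha/2$ of $\alpha$ if $w_j=\circ$, and of $-\alpha$ if $w_j=\bullet$.

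For $j\notin A$ we have $\|[\tau_j,X]\|\le3k$. The words with $w'_j\ne w_j$ therefore have total weight $\sum|\langle w'|X|w\rangle|^2\le9k^2/\alpha^2$. Summing over $j$, the weighted number of differing letters is at most $k+k^2$.

The interval of a broken bond contains a differing letter, and the innermost broken bonds of one word have disjoint intervals. So $\kappa$ is at most twice the number of differing letters, and (\ref{main}) follows. From now on $\alpha\le3L$.

\subsection{A sum rule}

Let $t_0$, $G_0$ and $\KK$ belong to $w$, and let $t_1$, $G_1$ belong to $w'$. Put
$$\rho(u)=\min_{m\in A}|u-\e_m|,\qquad R=LD,\qquad\chi(u)=\min\{1,\ L\rho,\ R^2/|u|^2\},$$
and measure the difference between the two states by
$$\EE(w')=\int\chi^2\left(|t_1-t_0|^2G_0^2+\rho^{-2}\right).$$

Write $\vec S_A=\sum_{m\in A}\vec S_m/(u-\e_m)$. Since $X$ commutes with the other pseudo-spins,
$$[\hat t(u),X]=[\vec S_A^{\,2},X]+2\sum_a[S_A^a,X]\,(S^a(u)-S_A^a).$$
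Here $\|S_A^a\|\le k/2\rho$ and $\rho\ge y$. Completeness and (\ref{diag}) give
$$\sum_{w'}|\langle w'|X|w\rangle|^2|t_1(u)-t_0(u)|^2=\big\|[\hat t(u),X]|w\rangle\big\|^2\le\frac{Cy^2}{\rho^2}\KK(u,u).$$

Multiply by $\chi^2G_0^2$ and integrate. We can cover $\HH$ with bounded overlap by discs of the form used in (\ref{trace}). On each of them $\chi$, $\rho$, $y$ and $\ln T$ vary by bounded factors. Therefore
\begin{equation}
\sum_{w'}|\langle w'|X|w\rangle|^2\,\EE(w')\le C\int\frac{\chi^2\ln T}{\rho^2}\le C\Lambda^2.\label{mean}
\end{equation}
For the last step, note that in $|u|\le2R$ both $\ln T$ and the integral of $\chi^2/\rho^2$ are at most $C\Lambda$. Outside this disc the integrand is at most $CR^4|u|^{-6}(\Lambda+\ln(|u|/R))$.

It remains to bound $\kappa(w,w')$ in terms of $\EE(w')$.

\subsection{Comparison of two eigenstates}

We compare $G_0$ with $G_1$ through the function
\begin{equation}
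Z=4\,\partial G_0\,\db G_1-G_0\Delta G_1,\label{Z}
\end{equation}
which by (\ref{liou}) equals $1$ when the states coincide. From (\ref{liou}) and (\ref{koebe}),
\begin{equation}
\partial Z=4(t_0-t_1)G_0\,\db G_1,\qquad|\partial Z|\le4|t_1-t_0||G_0|.\label{dZ}
\end{equation}
From (\ref{higher}) we also have $|Z|+y|\nabla Z|\le CT$.

Near the real axis, away from the levels, $G=y\operatorname{sgn}P(x)+O(y^3)$. So on the real axis $Z$ agrees with
$$\sigma(u)=\prod_m\frac{x-\e_m}{|u-\e_m|},$$
the product being over those $m\in A$ which are blocked in exactly one of the two words. Note that $|\nabla\sigma|\le k/\rho$.

Introduce the holomorphic function
$$\mu(u)=\left(\frac{iR}{u+iR}\right)^2\prod_{m\in A}\frac{u-\e_m}{u-\e_m+i/L}.$$
It satisfies $|\mu|\le\chi$ on $\HH$, and $|\mu|\ge c$ on
$$\Omega=\{u\in\HH:\ |u|\le C_0R,\ \rho\ge1/(C_0L)\}.$$
The function $Y=\bar\mu(Z-\sigma)$ is bounded. Away from the levels it is smooth up to the real axis and vanishes there. Its derivative is $\partial Y=\bar\mu(\partial Z-\partial\sigma)$.

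For a smooth function $F$ of compact support which vanishes on the real axis, integration by parts and Hardy's inequality give
$$\int|\nabla F|^2=4\int|\partial F|^2,\qquad\int|F|^2/y^2\le4\int|\nabla F|^2.$$
Apply these to $F=\eta_nY$. Here the $\eta_n\to1$ are logarithmic cut-offs at the levels and at infinity, with $\int|\nabla\eta_n|^2\to0$. Since $Y$ is bounded, (\ref{dZ}) and Fatou's lemma yield
\begin{equation}
\int\left(|\nabla Y|^2+|Y|^2/y^2\right)\le C\EE(w').\label{dir}
\end{equation}

Call a point of $\Omega$ \emph{bad} if $|\sigma|<3/4$ or $|Z-\sigma|>1/4$ there. We claim that
\begin{equation}
\begin{gathered}\text{\emph{the bad points are covered by $C\Lambda(1+\EE(w'))$}}\\ \text{\emph{hyperbolic discs of radius $2$.}}\end{gathered}\label{cover}
\end{equation}

A point with $|\sigma|<3/4$ lies in a cone $y\ge c|u-\e_m|$ with $m\in A$. The parts of these cones in $\Omega$ are covered by $C\Lambda$ discs.

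Now let $u\in\Omega$ satisfy $|Z-\sigma|>1/4$, so that $|Y(u)|\ge c$. On $B(u,y/2)$ we have $|\nabla Y|\le CT/y\le e^{C\Lambda}/y$. Hence $|Y|\ge c/2$ on a circle about $u$ of radius $\delta=ye^{-C\Lambda}<y/4$. For $y/4\le r\le y/2$, the Cauchy--Schwarz inequality along a ray gives
$$\frac{c^2}4\le2|Y(u+re^{i\theta})|^2+2\ln(y/\delta)\int_\delta^{y/2}|\nabla Y(u+se^{i\theta})|^2s\,ds.$$
Averaging over $r$ and $\theta$ shows that $B(u,y/2)$ contributes at least $c/\Lambda$ to the left side of (\ref{dir}).

For points at mutual hyperbolic distance at least $2$ these discs are disjoint. A maximal family of such points thus has at most $C\Lambda\EE(w')$ members, and (\ref{cover}) follows.

\subsection{Deformation of the arcs}

Let $\gamma$ be an arc of $G_0$ or $G_1$ whose base $[\e_i,\e_j]$ contains no level of $A$. Let $V$ be its hyperbolic $9$-neighbourhood, which lies in $\Omega$ by (\ref{loc}). We show that if $V$ contains no bad point, then the bond $(i,j)$ is not broken.

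On the connected set $V$ the sign of $\sigma$ is constant. Replacing $G_1$, $Z$ and $\sigma$ by their negatives if necessary, we have $\sigma\ge3/4$ and $\re Z\ge1/2$ on $V$. Put $G_s=(1-s)G_0+sG_1$ for $0\le s\le1$. Equations (\ref{Z}) and (\ref{liou}) give
$$4\,\partial G_s\,\db G_1-G_s\Delta G_1=(1-s)Z+s.$$
At a zero of $G_s$ in $V$ this implies $|\nabla G_s||\nabla G_1|\ge1/2$. By (\ref{koebe}), $|\nabla G_s|\ge1/4$ there. The zeros of $G_s$ can therefore be followed in $s$ with velocity
$$\frac{du}{ds}=-\frac{(G_1-G_0)\nabla G_s}{|\nabla G_s|^2},\qquad\left|\frac{du}{ds}\right|\le8y.$$
The hyperbolic speed is at most $8$. A point of $\gamma$ thus stays in $V$ while $s$ runs through $[0,1]$, in either direction.

Near $\e_i$ the function $|u-\e_i|G_s/y$ is smooth and even in $y$. On the real axis it equals $\pm(x-\e_i)$, with a sign independent of $s$ because $\sigma(\e_i)=1$. It defines the same motion of the zeros. So the motion extends continuously to $\e_i$ and fixes it, and likewise for $\e_j$. The arc $\gamma$ is carried to a nodal curve of the other state joining the same levels. By (\ref{bonds}) the bond is common to both words.

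Consider now the innermost broken bonds of either word. Their bases are disjoint, so at most $k$ of them contain a level of $A$. The arc of each of the others passes within distance $9$ of a bad point. It therefore meets one of the discs in (\ref{cover}), enlarged to radius $11$. By (\ref{crowd}) each such disc accounts for at most $C\Lambda$ of these arcs. Consequently
\begin{equation}
\kappa(w,w')\le C\Lambda^2\,(1+\EE(w')).
\end{equation}
Together with (\ref{mean}) this proves (\ref{main}). The count of words is given in the next section.

\section{Dynamical correlation functions}

\subsection{Truncation of the form factor expansion}

We list the words $w'$ with $\kappa(w,w')\le K$. First choose the letters of $w'$ on $A$, in $4^k$ ways. Then choose the innermost broken bonds of $w$, in at most $(L+1)^K$ ways. These determine the union $J$ of all intervals of bonds of $w$ which contain neither a broken bond of $w$ nor a level of $A$. On $J$ the two words coincide.

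Delete from $w'$ the letters in $J$ and the blocked letters. Each occurrence of $\circ\,\bullet$ in what remains is a bond $(i,j)$ of $w'$, and these bonds have disjoint intervals. At most $k$ of the intervals meet $A$. Any other such bond is broken, since otherwise $[i,j]$ would lie in $J$. It is also innermost, since the bonds inside it lie in $J$.

The remaining word therefore has at most $2(K+k)+1$ changes of letter. It is determined by their positions and by its first letter. The number of possibilities for $w'$ is at most
$$4^k\,(L+1)^K\cdot2(L+1)^{2K+2k+1}\le(L+1)^{3K+4k+2},$$
which completes the proof of the selection rule.

Now let $X_1$ and $X_2$ have norm at most $1$ and act on the levels in $A$. At time $s$ their correlation function is
$$\langle w|e^{iHs}X_1^\dagger e^{-iHs}X_2|w\rangle=\sum_{w'}e^{i(E_w-E_{w'})s}\,\overline{\langle w'|X_1|w\rangle}\,\langle w'|X_2|w\rangle.$$
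By (\ref{main}) and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{\kappa(w,w')>K}|\langle w'|X_1|w\rangle|\,|\langle w'|X_2|w\rangle|\le\frac{C_k\Lambda^4}K.
\end{equation}
Thus, for $0<\varepsilon\le1$, it suffices to keep
\begin{equation}
\exp\left(C\varepsilon^{-1}\Lambda^4\ln L\right)\label{count}
\end{equation}
terms to obtain the correlation function with error at most $\varepsilon$ at all times. The same terms give its spectral measure with error at most $\varepsilon$ in total variation. If $D/d$ is bounded by a fixed power of $L$, then (\ref{count}) is $\exp O(\varepsilon^{-1}\ln^5L)$.

For $S_m^z$ and $S_m^\pm$ the retained terms are given by the determinants of \cite{lzmg}. The choice $X_1=X_2=c_{m\pm}$, or its adjoint, gives the single electron spectral functions which govern tunnelling through a grain.

\subsection{Exponentially spread levels}

The dependence on $D/d$ cannot be removed. Take $L=2n+1$ unblocked levels $\e_j=b^j$, with $g=b^{L+1}$, and let $b\to\infty$. Then $\e_j\tau_j\to2\sum_{l<j}\vec S_j\cdot\vec S_l$. These limits, with the total $S^z$, have simple joint spectrum. The eigenstates therefore tend to the states in which the first $j$ pseudo-spins have a definite total spin $s_j$, for every $j$.

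Choose $w$ to correspond to $(s_j)=(\frac12,1,\frac12,1,\dots,\frac12)$. Let $\Pi_s$ be the projector on the multiplet labelled by a sequence $s$. Then
$$p(s')=\frac16\sum_a\operatorname{tr}\left(\Pi_{s'}\,2S_1^a\,\Pi_s\,2S_1^a\right)$$
is a probability distribution on sequences. By the standard reduction formula for a vector operator acting on one part of a coupled system \cite{edmonds}, it is a Markov chain with transition probabilities
$$(2s_j+1)(2s'_{j+1}+1)\begin{Bmatrix}s'_j&s'_{j+1}&\frac12\\ s_{j+1}&s_j&1\end{Bmatrix}^2.$$

At each of the $n$ steps from $s_j=\frac12$ to $s_{j+1}=1$, these probabilities are $(\frac13,\frac23)$ if $s'_j=\frac12$, and $(\frac16,\frac56)$ if $s'_j=\frac32$. Hence $p(s')\le(5/6)^n$. For large $b$ it follows that
$$|\langle w'|2S_1^z|w\rangle|^2\le7\,(5/6)^n\qquad\text{for all }w'.$$
These numbers sum to $1$, so exponentially many are needed to reach any fixed fraction of the sum. Integrability alone does not make the expansion short.

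\section{Conclusion}

We have shown that the completeness sums which turn the form factors of \cite{lzmg} into correlation functions can be cut from exponential to quasi-polynomial length, provided $D/d$ is polynomial in $L$. The error bound is uniform in the eigenstate, the coupling and the time. The retained states are read off from the occupation pattern at zero coupling. Along the way we obtained the exact formula (\ref{berg}) for the two-point function.

The estimate is asymptotic. We have not optimised the constant or the power of $\Lambda$, and the bound does not explain the very small number of ground state terms seen numerically in \cite{fcc10}. We have counted terms, and have not analysed the cost of solving the Bethe ansatz equations for each of them. The argument also leaves open whether polynomially many terms always suffice for equally spaced levels, and whether $\kappa$ can be replaced by the number of displaced pairs.

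\begin{thebibliography}{99}
\bibitem{vdr} J. von Delft and D. C. Ralph, Phys. Rep. \textbf{345} (2001) 61.
\bibitem{rich} R. W. Richardson, Phys. Lett. \textbf{3} (1963) 277.
\bibitem{skl} E. K. Sklyanin, J. Sov. Math. \textbf{47} (1989) 2473.
\bibitem{crs} M. C. Cambiaggio, A. M. F. Rivas and M. Saraceno, Nucl. Phys. A \textbf{624} (1997) 157.
\bibitem{slav} N. A. Slavnov, Theor. Math. Phys. \textbf{79} (1989) 502.
\bibitem{lzmg} J. Links, H.-Q. Zhou, R. H. McKenzie and M. D. Gould, J. Phys. A \textbf{36} (2003) R63, arXiv:nlin/0305049.
\bibitem{fcc08} A. Faribault, P. Calabrese and J.-S. Caux, Phys. Rev. B \textbf{77} (2008) 064503.
\bibitem{fs12} A. Faribault and D. Schuricht, \emph{On the determinant representations of Gaudin models' scalar products and form factors}, arXiv:1207.2352.
\bibitem{jkkl} P. D. Johannsen, V. K. Kozin, J. Klinovaja and D. Loss, \emph{Exact fermionic matrix elements from the Bethe-ansatz solution of the Richardson-Gaudin model}, arXiv:2611.03141.
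\bibitem{fcc10} A. Faribault, P. Calabrese and J.-S. Caux, \emph{Dynamical correlation functions of the mesoscopic pairing model}, arXiv:1003.0582.
\bibitem{fs13} A. Faribault and D. Schuricht, Phys. Rev. Lett. \textbf{110} (2013) 040405, arXiv:1210.7121.
\bibitem{se} R. Senese and F. H. L. Essler, \emph{Non-equilibrium quantum dynamics of interacting integrable models by Monte Carlo sampling Lehmann representations}, arXiv:2605.20065.
\bibitem{eg} A. Eremenko and A. Gabrielov, Ann. of Math. \textbf{155} (2002) 105.
\bibitem{tesch} J. Teschner, \emph{Quantization of the Hitchin moduli spaces, Liouville theory, and the geometric Langlands correspondence I}, arXiv:1005.2846.
\bibitem{efk} P. Etingof, E. Frenkel and D. Kazhdan, \emph{A general framework for the analytic Langlands correspondence}, arXiv:2311.03743.
\bibitem{zt} P. G. Zograf and L. A. Takhtajan, Math. USSR Sbornik \textbf{60} (1988) 143.
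\bibitem{rsd} J. M. Rom\'an, G. Sierra and J. Dukelsky, Phys. Rev. B \textbf{67} (2003) 064510, arXiv:cond-mat/0207640.
\bibitem{hkrw} I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. \textbf{169} (2020) 2337.
\bibitem{mtv} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Spaces of quasi-exponentials and representations of $\mathfrak{gl}_N$}, J. Phys. A \textbf{41} (2008) 194017.
\bibitem{duren} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.
\bibitem{domar} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3} (1957) 429.
\bibitem{edmonds} A. R. Edmonds, \emph{Angular Momentum in Quantum Mechanics}, Princeton University Press, 1957, section 7.1.
\end{thebibliography}

\end{document}
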